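\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{c_{{}_F}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[Hyperbolic Allen--Cahn equations and mean curvature flow]{Global motion by mean curvature\\ for hyperbolic Allen--Cahn equations,\\ with and without mass conservation}
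\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sharp interface limit of the damped wave equation $\delta u_{tt}+g(u)u_t=\Delta u-\e^{-2}F'(u)$ and of its mass conserving variant, in any dimension $n\geq2$. Here $F$ is a double well potential, $g$ is a positive damping coefficient, and the initial data need not be well prepared.
If $\e$ and $\delta$ tend to zero at arbitrary rates, a subsequence of the energy measures converges, for all times and through singularities, to an integral Brakke flow. Its mobility is the reciprocal of a weighted average of $g$. This proves the law derived formally by Folino, Lattanzio and Mascia, and the condition $\delta\to0$ cannot be dropped.
For the mass conserving equation with bounded relaxation time, the limit is a global integral varifold solution of volume preserving mean curvature flow.
For both equations and all rates, well prepared solutions follow the classical flow as long as it exists.
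\end{abstract}

\maketitle

\section{Introduction}
This paper determines the motion of interfaces, in dimension $n\geq2$, for the \emph{hyperbolic mass conserving Allen--Cahn equation}
\begin{equation}\label{eq:nonlocal}
	\tau u_{tt}+g(u)u_t+\langle[1-g(u)]u_t\rangle=\e^2\Delta u-F'(u)+\langle F'(u)\rangle
\end{equation}
and for the \emph{hyperbolic Allen--Cahn equation}
\begin{equation}\label{eq:local}
	\tau u_{tt}+g(u)u_t=\e^2\Delta u-F'(u).
\end{equation}
The domain $\Omega$ is either a flat torus, or a smooth bounded connected open subset of $\R^n$ with homogeneous Neumann conditions, and $\langle\cdot\rangle$ is the mean value over $\Omega$.
The initial data are $u(\cdot,0)=u_0$ and $u_t(\cdot,0)=u_1$.
We assume that $g\in C^1(\R)$ and $F\in C^3(\R)$ satisfy
\begin{equation}\label{eq:ass1}
	g\geq\sigma>0,\qquad F(\pm1)=0,\qquad F''(\pm1)>0,\qquad F(s)>0\ \text{ for } s\neq\pm1,
\end{equation}
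and that, outside the wells,
\begin{equation}\label{eq:ass2}
\begin{gathered}
	sF'(s)>0\ \text{ for } |s|>1,\\
	F(s)\leq sF'(s)\ \text{ and }\ |F'(s)|+g(s)\leq CF(s)\ \text{ for large } |s|.
\end{gathered}
\end{equation}
These conditions hold for $F(s)=\frac14(s^2-1)^2$, both with $g\equiv1$ and with the coefficient $g=1+\tau F''$, $0<\tau<1$, given by the Maxwell--Cattaneo law.

Curved interfaces move on the time scale $\e^{-2}$. On that scale both equations take the form
\begin{equation}\label{eq:main}
	\delta u_{tt}+g(u)u_t=\Delta u-\e^{-2}F'(u)+\e^{-1}\lambda(t),\qquad \delta:=\tau\e^2,
\end{equation}
where
\[
	\text{(L)}\quad\lambda=0,\qquad\text{or}\qquad
	\text{(M)}\quad\lambda=\big\langle\e^{-1}F'(u)+\e[g(u)-1]u_t\big\rangle .
\]
We keep $F$ and $g$ fixed and regard $\e$ and $\delta$ as independent positive parameters. Set
\[
	\cF:=\int_{-1}^1\sqrt{2F(s)}\,ds,\qquad \gamma:=\frac1{\cF}\int_{-1}^1g(s)\sqrt{2F(s)}\,ds .
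\]
The expected laws of motion are
\begin{equation}\label{eq:law}
	\gamma V=\kappa\ \ \text{in case (L)},\qquad\qquad \gamma V=\kappa-\bar\kappa\ \ \text{in case (M)}.
\end{equation}
Here $V$ is the inward normal velocity, $\kappa$ is the sum of the principal curvatures, and $\bar\kappa$ is the average of $\kappa$ over the interface.
We first review what is known about \eqref{eq:law}.

\subsection{The parabolic equations}
Let $\delta=0$ and $g\equiv1$.
In case (L), the theory extends past singularities of the interface. Evans, Soner and Souganidis \cite{ESS} proved convergence to the level set flow. Ilmanen \cite{Ilm93} proved convergence to a Brakke flow, Soner \cite{Soner} weakened the assumptions on the data, and Tonegawa \cite{Ton} showed that the limit has integer multiplicity.
These works use the maximum principle, and the varifold results also use a monotonicity formula. For $n\leq3$ there is a second route \cite{MR}, through the theorem of R\"oger and Sch\"atzle \cite{RS} on phase fields whose diffuse mean curvature is bounded in $L^2$.

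Case (M) is the model of Rubinstein and Sternberg \cite{RubSte}. Its convergence to volume preserving mean curvature flow was proved for radial solutions in \cite{BS}, for smooth flows in \cite{CHL}, and under an energy convergence hypothesis in \cite{LS}. Takasao \cite{Tak17,Tak23} constructed global integral varifold solutions of the limit flow from equations with different nonlocal terms.

\subsection{The hyperbolic equations}
In one dimension, the exponentially slow motion of layers is described in \cite{FLM17} for \eqref{eq:local}. Folino \cite{Fol} introduced \eqref{eq:nonlocal} and did the same for that equation; his paper is our starting point. In both works $\gamma$ appears as the friction coefficient of the layers.

In higher dimension, Hilhorst and Nara \cite{HN} obtained mean curvature flow from \eqref{eq:local} in $\R^2$ and $\R^3$, when the damping is constant and strong enough to give a comparison principle.
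Folino, Lattanzio and Mascia \cite{FLM20} derived $\gamma V=\kappa$ formally for general $g$. They proved it for well prepared radial solutions with $g\equiv1$, $\tau$ fixed and $n=2,3$.
We know of no earlier proof of \eqref{eq:law} for \eqref{eq:local} with nonconstant $g$, or for \eqref{eq:nonlocal}, even for smooth interfaces. Nor do we know of a hyperbolic counterpart of \cite{Ilm93,Ton}.
The undamped equation with $\delta=1$ has a different limit, namely timelike minimal surfaces. This is proved before singularities in \cite{Jer}, and under additional hypotheses past them in \cite{BNO}.

The parabolic tools are not available for \eqref{eq:main}. There is no smoothing and, in general, no maximum principle. Moreover, the energy does not control the diffuse mean curvature in $L^2$, since that quantity now contains $\delta u_{tt}$.

We prove that the conclusions of the parabolic theory hold nevertheless. In case (L), solutions of bounded energy converge along a subsequence to an integral Brakke flow whenever $\e,\delta\to0$. This includes $\tau\to\infty$, where the equation is almost undamped at the scale of the layer. In case (M) we obtain a global integral solution of the volume preserving flow when $\tau$ is bounded, which is the regime of \cite{Fol}. For smooth interfaces we prove both laws \eqref{eq:law} whenever $\e,\delta\to0$.

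Section \ref{sec:results} states the results and outlines the method. Section \ref{sec:apriori} contains the a priori estimates, and Section \ref{sec:integral} an integrality criterion that does not involve the wave equation. The global theorem is proved in Section \ref{sec:flow}, and smooth interfaces are treated in Section \ref{sec:smooth}.

\section{Main results}\label{sec:results}
\subsection{Mass conservation and balance laws}
Write $\Omega_T=\Omega\times(0,T)$. By a \emph{solution} we mean a weak solution of \eqref{eq:main} such that
\[
	u\in C([0,\infty);H^1(\Omega))\cap C^1([0,\infty);L^2(\Omega)),\qquad F'(u),\ g(u)u_t\in L^2(\Omega_T)\ \text{ for all }T.
\]
Every function in $H^1(\Omega_T)$ is then an admissible test function.

\begin{rem}
If $g$ is bounded and $|F'(s)|\leq C(1+|s|^q)$ with $(n-2)q\leq n$, the Galerkin method gives such a solution for all data in $H^1\times L^2$ (with $\langle u_1\rangle=0$ in case (M)). This covers the quartic potential for $n\leq3$, and potentials of quadratic growth for all $n$. For other nonlinearities we take the solutions as given, as in \cite{Fol,FLM20}. The proofs apply on any common interval of existence.
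\end{rem}

We consider a sequence of solutions $u=u^\e$, usually omitting the index, under the following standing assumption.
\begin{itemize}
\item[(A)] Conditions \eqref{eq:ass1}--\eqref{eq:ass2} hold, $\e\to0$, $\delta\to0$, and $E_\e(0)+\|u_0\|_{L^\infty}\leq C$, with $E_\e$ defined below. In case (M), also $\langle u_1\rangle=0$ and $\langle u_0\rangle\to m\in(-1,1)$.
\end{itemize}
In case (M), integration of \eqref{eq:main} gives $\delta\langle u\rangle''+\langle u\rangle'=0$, as in \cite{Fol}. Hence the mass is constant, and $\lambda=\langle\e^{-1}F'(u)+\e g(u)u_t\rangle$.

The energy density, the discrepancy and the stress are
\[
	e(u):=\frac\e2|\nabla u|^2+\frac{F(u)}\e,\quad \xi(u):=\frac\e2|\nabla u|^2-\frac{F(u)}\e,\quad S(u):=e(u)I-\e\nabla u\otimes\nabla u.
\]
We also set $k:=\frac12\delta\e u_t^2$ and $p:=-\e u_t\nabla u$, and
\[
	\mu^\e_t:=\frac{k+e(u)}{\cF}\,dx,\qquad E_\e(t):=\int_\Omega\big(k+e(u)\big)\,dx,\qquad D_\e(t):=\int_\Omega\e g(u)u_t^2\,dx .
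\]
Multiplying \eqref{eq:main} by $\e u_t$ and by $-\e\nabla u$ gives
\begin{gather}
	\partial_t(k+e(u))+\dv p=-\e g(u)u_t^2+\lambda u_t,\label{eq:energy}\\
	\delta\,\partial_tp+g(u)p=\dv(S(u)-kI)-\lambda\nabla u,\label{eq:momentum}\\
	E_\e(t)+\int_0^tD_\e=E_\e(0).\label{eq:diss}
\end{gather}
To justify these identities, view $u$ as a solution of the linear wave equation with a source in $L^2(\Omega_T)$. Project on finitely many eigenfunctions of the Laplacian, pass to the limit in the resulting quadratic identities, and apply the chain rule to $F(u)$.

\subsection{Global motion of the interface}
A Radon measure $\mu$ is \emph{$d$-integral} if $\mu=\theta\Hm^d\llcorner\Sigma$, where $\Sigma$ is countably $d$-rectifiable and $\theta$ is integer valued. For $d=n-1$ let $\nu$ be a Borel unit normal. The generalized mean curvature $H$ is defined by $\dv((I-\nu\otimes\nu)\mu)=H\mu$.

\begin{thm}\label{thm:main}
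Assume \emph{(A)}. In case \emph{(M)}, assume also that $\delta\leq C\e^2$.
Then there are a subsequence, a function $\chi\in L^\infty(0,\infty;BV(\Omega;\{0,1\}))$, a Radon measure $\mu=\mu_t\,dt$ on $\Omega\times(0,\infty)$, a vector field $v\in L^2(\mu)$ and $\Lambda\in L^2_{\rm loc}([0,\infty))$ with the following properties.
\begin{itemize}
\item[(i)] $u\to2\chi-1$ in $C([0,T];L^1(\Omega))$ for all $T$, and $k,\xi(u)\to0$ in $L^1_{\rm loc}(\Omega\times(0,\infty))$. For a.e.\ $t$ we have $\mu_t^\e\wto\mu_t$ in $\Omega$ and $|\nabla\chi(t)|\leq\mu_t$.
\item[(ii)] For a.e.\ $t$, the measure $\mu_t$ is $(n-1)$-integral with mean curvature $H\in L^2(\mu_t)$, the field $v$ is normal to it, and
\begin{equation}\label{eq:weaklaw}
	\gamma v\,\mu_t=H\mu_t-\Lambda(t)\nabla\chi(t).
\end{equation}
\item[(iii)] The field $v$ is the velocity of $\mu_t$ and of $\chi$, in the sense that $\partial_t\mu+\dv(v\mu)$ is a Radon measure and $\partial_t\chi+v\cdot\nabla\chi=0$. The limit $E(t):=\lim E_\e(t)/\cF$ exists for all $t$, and
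\[
	E(t_2)+\gamma\int_{t_1}^{t_2}\!\!\int|v|^2\,d\mu\leq E(t_1),\qquad 0\leq t_1<t_2 .
\]
\item[(iv)] In case \emph{(L)}, $\Lambda=0$ and $\mu^\e_t\wto\mu_t$ for every $t\geq0$. For all $0\leq t_1<t_2$ and all nonnegative $\varphi\in C_c^1(\Omega\times[0,\infty))$,
\begin{equation}\label{eq:brakke}
	\int\varphi\,d\mu_t\,\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\Big[\varphi_t+\frac1\gamma\big(\nabla\varphi\cdot H-\varphi|H|^2\big)\Big]\,d\mu .
\end{equation}
Thus $t\mapsto\mu_{\gamma t}$ is an integral Brakke flow in $\Omega$.
\item[(v)] In case \emph{(M)}, $\langle\chi(t)\rangle=(1+m)/2$ for all $t$.
\end{itemize}
\end{thm}

In case (M) the limit is a volume preserving $L^2$-flow, the kind of solution used in \cite{MR,Tak17,Tak23}. We do not claim a local inequality like \eqref{eq:brakke} in that case. The restriction $\delta\leq C\e^2$ is used only through Lemma \ref{lem:work}, and we do not know if it is necessary. In neither case do we describe the limit on $\partial\Omega$.

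The theorem gives a hyperbolic version of the result of \cite{ESS}.

\begin{cor}\label{cor:level}
Let $\Omega$ be a torus and assume \emph{(A)} in case \emph{(L)}. Let $\phi$ be the viscosity solution of $\gamma\phi_t=|\nabla\phi|\dv(\nabla\phi/|\nabla\phi|)$ with continuous initial datum $\phi_0$. Suppose that $u_0\to\sgn\phi_0$ in $L^1(\{\phi_0\neq0\})$, and that $\mu^\e_0(K)\to0$ for all compact $K\subset\{\phi_0\neq0\}$. Then, for every $t\geq0$, the whole sequence satisfies $u(t)\to\sgn\phi(t)$ in $L^1(\{\phi(t)\neq0\})$.
\end{cor}

\subsection{Smooth interfaces}
Before singularities appear, no relation between $\e$ and $\delta$ is needed in either case.

\begin{thm}\label{thm:smooth}
Assume \emph{(A)}, in case \emph{(L)} or \emph{(M)}. Let $A_t\subset\Omega$, $0\leq t\leq T$, be smoothly evolving open sets. Suppose that their relative boundaries $\Gamma_t$ are nonempty compact smooth hypersurfaces in $\Omega$ that move by \eqref{eq:law}. If
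\[
	u(t)\to2\cdot\one_{A_t}-1\ \text{ in } L^1(\Omega)\qquad\text{and}\qquad E_\e(t)\to \cF\Hm^{n-1}(\Gamma_t)
\]
hold for $t=0$, then they hold for every $t\in[0,T]$.
\end{thm}

\begin{rem}
The condition $\delta\to0$ cannot be dropped. Let $\delta\geq\delta_0>0$ in case (L). Take well prepared data for the ball $B_R$, with $u_0=1$ and $u_1=0$ in $B_{R/2}$. Since $|p|\leq\delta^{-1/2}(k+e(u))$, identity \eqref{eq:energy} gives $u=1$ in $B_{R/4}$ for $t\leq R\sqrt{\delta_0}/4$. Under \eqref{eq:law} the ball disappears at time $\gamma R^2/(2n-2)$, which is earlier if $R$ is small.
\end{rem}

The proof of Theorem \ref{thm:main} rests on the following observation. On a time window of length $\sqrt\delta$, the laws \eqref{eq:energy}--\eqref{eq:momentum} say that the interface is almost stationary as a hypersurface of the \emph{Euclidean} space $\R^{n+1}$. The inertial terms appear as the divergence of a field that is small in $L^1$.

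Such an error is not compatible with the usual monotonicity argument, but it is harmless against Lipschitz test fields. We build these fields from convex functions adapted to the coordinate projections of the interface, and they give a lower density bound. The use of projections in place of monotonicity goes back to Almgren; see De Philippis and Pigati \cite{DPP} and, for related recent work, \cite{FT}. Integrality then follows from Allard's strong constancy lemma \cite{All86} and a count of the layers on a generic normal line. A similar slicing argument is used by De Rosa and Pigati \cite{DRP}.

The constant $\gamma$ needs a separate argument (Lemma \ref{lem:mobility}), because $u_t$ may oscillate inside a layer and layers of opposite orientation may pile up.

\section{A priori estimates}\label{sec:apriori}
In this section we assume (A), fix $T>0$ and take $\e$ small. Constants may depend on $T$, but not on $\e$ or $\delta$. The norm $\|\cdot\|_q$ is that of $L^q(0,T)$ or of $L^q(\Omega_T)$, according to its argument, and $\iint$ denotes the integral over $\Omega_T$.

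\subsection{Preliminaries}
Fix $M>2$ such that $|u_0|\leq M-1$ and the second line of \eqref{eq:ass2} holds for $|s|\geq M-1$. In that range $F(s)/|s|$ is nondecreasing in $|s|$ on each half line, so $|F'(s)|\geq F(s)/|s|\geq c$. From \eqref{eq:diss} and the Cauchy--Schwarz inequality we get, at each time,
\begin{equation}\label{eq:basic}
\begin{gathered}
	\int_\Omega\big(|F'(u)|+\big||u|-1\big|\big)\leq C\e^{1/2},\qquad \int_\Omega\big(g(u)+\sqrt{F(u)}\,|\nabla u|+\delta^{1/2}|p|\big)\leq C,\\
	\int_\Omega\big(|p|+\sqrt{F(u)}\,|u_t|\big)\leq CD_\e^{1/2}.
\end{gathered}
\end{equation}
Moreover $\|D_\e\|_1\leq C$, $\|u_t\|_2\leq C\e^{-1/2}$, $\|k\|_1\leq C\delta$, and
\begin{equation}\label{eq:crude}
	|\lambda|\leq\frac C\e\int_\Omega|F'(u)|+C\e^{1/2}D_\e^{1/2}\leq C\e^{-1/2}+C\e^{1/2}D_\e^{1/2}.
\end{equation}
We often use that a bounded function which is $O(|s\mp1|)$ near $\pm1$ is bounded by $C\sqrt F$.

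Let $\Phi(s):=\int_{-1}^s\sqrt{2F}\,\one_{[-1,1]}$ and $\psi:=2\Phi/\cF-1$. By \eqref{eq:basic}, $\psi(u)$ is bounded in $L^\infty(0,\infty;BV)$ and in $C^{1/2}([0,T];L^1)$, and $\int_\Omega|u-\psi(u)|\leq C\e^{1/2}$. As in \cite{BK,FLM20}, we may therefore pass to a subsequence such that, for all $T$,
\begin{equation}\label{eq:chi}
	u,\ \psi(u)\to2\chi-1\quad\text{in } C([0,T];L^1(\Omega)),\qquad\chi\in\{0,1\}.
\end{equation}
In case (M) this gives $\langle\chi(t)\rangle=(1+m)/2$.

The next lemma replaces the maximum principle.

\begin{lem}\label{lem:large}
We have
\[
	\iint_{\{|u|\geq M\}}\Big(\e g(u)|\nabla u|^2+\frac{F(u)}\e\Big)\leq C(\delta+\e),\qquad \iint_{\{|u|\geq M\}}g(u)|p|\leq C(\delta+\e)^{1/2}.
\]
\end{lem}
\begin{proof}
For $L\geq\sigma$, let $\ell$ be the Lipschitz function that vanishes on $[1-M,M-1]$ and has $\ell'=\min\{g,L\}$ elsewhere. Let $\mathcal L(s):=\int_0^sg\ell$, so that $\mathcal L\geq\ell^2/2$. Test \eqref{eq:main} with $\e\ell(u)$. The initial terms vanish, and we obtain
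\[
	\e\int_\Omega(\mathcal L+\delta u_t\ell)(t)+\int_{\Omega_t}\Big(\e\ell'|\nabla u|^2+\frac{F'\ell}\e\Big)=\int_{\Omega_t}\big(\delta\e\ell'u_t^2+\lambda\ell\big).
\]
Put $Y(t)^2:=\e\int_\Omega\ell(u)^2$. The first term on the left is at least $Y(t)^2/4-C\delta$, and the first on the right is at most $C\delta$.

Estimate $\lambda$ by \eqref{eq:crude}. The contribution of $C\e^{-1/2}$ is absorbed on the left, since $F'\ell\geq c|\ell|$. The set $\{\ell(u(t))\neq0\}$ has measure at most $C\e$, so $\int_\Omega|\ell|\leq CY$, and the other contribution is at most $C\e^{1/2}\|Y\|_\infty$. Hence $\|Y\|_\infty^2\leq C(\delta+\e)$, and the second term on the left obeys the same bound.

Since $F'\ell\geq cF$ for $|s|\geq M$, letting $L\to\infty$ gives the first estimate. The second follows from it and \eqref{eq:diss} by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The multiplier and the energy near the wells}
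For the parabolic equation, $\lambda$ is bounded in $L^2$ by testing the stress \cite{BS}. Here the same idea controls $\lambda$ up to a small time derivative.

\begin{lem}\label{lem:mult}
There is $\lambda_1$ with $\|\lambda_1\|_2\leq C$ such that, for all $y\in H^1(0,T)$,
\begin{equation}\label{eq:mult}
	\Big|\int_0^T(\lambda-\lambda_1)\,y\,dt\Big|\leq C(\delta+\e)^{1/2}\|y\|_\infty+C\delta\|y'\|_2 .
\end{equation}
\end{lem}
\begin{proof}
Only case (M) needs a proof. Each $\chi(t)$ is nonconstant, and $t\mapsto\chi(t)$ is continuous in $L^1$. A partition of unity in time gives a smooth field $X(x,t)$, compactly supported in $x$, with $\int\chi\dv X\geq1$ on $[0,T]$. Set
\[
	a(t):=\int_\Omega\psi(u)\dv X,\qquad b(t):=\int_\Omega p\cdot X .
\]
By \eqref{eq:chi}, $a\geq1$ for small $\e$. By \eqref{eq:basic}, $|a'|+|b|\leq C(1+D_\e^{1/2})$ and $\delta|b|\leq C\delta^{1/2}$. By \eqref{eq:crude}, $|\lambda|\int_\Omega|u-\psi(u)|\leq C(1+D_\e^{1/2})$. Testing \eqref{eq:momentum} with $X$ therefore gives
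\[
	\lambda a=\delta b'+\int_{\{|u|\geq M\}}g(u)\,p\cdot X\,dx+O(1+D_\e^{1/2}).
\]
Divide by $a$ and use Lemma \ref{lem:large}. We find $\lambda=\lambda_1+\lambda_2+\delta(b/a)'$, with $\|\lambda_1\|_2\leq C$ and $\|\lambda_2\|_1\leq C(\delta+\e)^{1/2}$. An integration by parts gives \eqref{eq:mult}.
\end{proof}

For small $b>0$, let $\ell_b(s):=s\mp1$ if $\pm s\geq1-b$, and $\ell_b(s):=-bs/(1-b)$ otherwise. For $|s|>1-b$ we have $\ell_b'=1$ and $F'\ell_b\geq cF$. For $|s|<1-b$ we have $\ell_b'\geq-2b$ and $F'\ell_b\geq-CbF$, because $F'\ell_b\geq0$ in a fixed neighborhood of $\pm1$. Thus, for any $w\in H^1_{\rm loc}$,
\begin{equation}\label{eq:lb}
	\e\ell_b'(w)|\nabla w|^2+\e^{-1}F'(w)\ell_b(w)\geq c\,e(w)\one_{\{|w|>1-b\}}-Cb\,e(w)\quad\text{a.e.},
\end{equation}
with $c$ and $C$ independent of $b$. Estimates of this kind are standard in the elliptic theory \cite{HT,RS}.

Fix a smooth nondecreasing function $\Theta$ with $\Theta(s)=s$ for $|s|\leq M$ and $\Theta'(s)=0$ for $|s|\geq M+1$. Write $\bar u:=\Theta(u)$.

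\begin{lem}\label{lem:wells}
We have $\limsup\iint_{\{|u|>1-b\}}e(u)\leq Cb$, with $C$ independent of $b$. Moreover $\e\|\lambda\|_2^2\to0$.
\end{lem}
\begin{proof}
Test \eqref{eq:main} with $\e\ell_b(\bar u)$. The terms coming from $\delta u_{tt}+g(u)u_t$ are $O(\delta+\e^{1/2})$.

The multiplier contributes $\int\lambda y$, where $y:=\int_\Omega\ell_b(\bar u)$ satisfies $\|y\|_\infty\leq C\e^{1/2}$. In case (M), conservation of mass gives $y'=\int_\Omega[(\ell_b\circ\Theta)'(u)-1]u_t$. The bracket vanishes near $\pm1$, so $\|y'\|_2\leq C_b$. By Lemma \ref{lem:mult}, $\int\lambda y\to0$.

The remaining integrand is nonnegative where $|u|>M$, and equals the left side of \eqref{eq:lb} with $w=u$ elsewhere. Together with Lemma \ref{lem:large}, this proves the first claim. The second follows from the first, from \eqref{eq:crude}, and from
\[
	\e^{-1/2}\int_\Omega|F'(u)|\leq C_b\,\e^{1/2}+C\Big(\int_{\{|u|>1-b\}}e(u)\,dx\Big)^{1/2}.\qedhere
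\]
\end{proof}

\subsection{Removing the radiation}
We now replace $u$ by a function that is regular at scale $\e$. For each $t$, let $U(t)$ solve
\[
	U-\e^2\Delta U=\bar u-F'(\bar u)\quad\text{in }\Omega,
\]
with the same boundary conditions as $u$. Put $r:=\e^2\Delta U-F'(U)$.
The elliptic maximum principle and the $L^2$ estimate give
\begin{equation}\label{eq:U}
	|U|+\e^2|\Delta U|\leq C,\qquad \|U_t\|_{L^2(\Omega)}+\e\|\nabla U_t\|_{L^2(\Omega)}\leq C\|u_t\|_{L^2(\Omega)}.
\end{equation}
By interior elliptic estimates, $U$ is continuous in $(x,t)$, and $\e\nabla U$ is locally bounded, uniformly in $\e$.

\begin{lem}\label{lem:reg}
At each time, $\int_\Omega(e(U)+\e^3|\Delta U|^2)\leq C$. Moreover
\begin{equation}\label{eq:reg}
	\iint\Big[\e|\nabla u-\nabla U|^2+\frac{\big(\sqrt{F(u)}-\sqrt{F(U)}\big)^2+r^2}\e\Big]\leq C\big(\delta+\e+\e\|\lambda\|_2^2\big)\to0 .
\end{equation}
In particular $e(u)-e(U)$, $\xi(u)-\xi(U)$ and $S(u)-S(U)$ tend to $0$ in $L^1(\Omega_T)$.
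\end{lem}
\begin{proof}
The function $z:=\bar u-U$ is bounded, and $\e^2\Delta U=F'(\bar u)-z$. Hence $|r|\leq C|z|$ and
\[
	Z(t)^2:=\int_\Omega\Big(\e|\nabla z|^2+\frac{z^2}\e\Big)=\int_\Omega\Big(\e\nabla\bar u\cdot\nabla z+\frac{F'(\bar u)z}\e\Big).
\]
Since $|F'(\bar u)|\leq C\sqrt{F(u)}$, this gives $Z\leq C$. The first claim follows, because $\sqrt F$ is locally Lipschitz.

Next, test \eqref{eq:main} with $\e\Theta'(u)z$. The terms $\Delta u-\e^{-2}F'(u)$ produce $-\int_0^TZ^2$, up to an error at most $C\iint_{\{|u|\geq M\}}e(u)$. By \eqref{eq:U}, the inertial term is bounded by
\[
	C\delta\e\|u_t\|_2^2+C\delta\e\sup_t\|u_t\|_{L^2(\Omega)}\|z\|_{L^2(\Omega)}\leq C\delta+C\delta^{1/2}\e .
\]
The damping and the multiplier contribute at most $C\int_0^T(\e D_\e^{1/2}+\e^{1/2}|\lambda|)Z$. Young's inequality and Lemma \ref{lem:large} give $\|Z\|_2^2\leq C(\delta+\e+\e\|\lambda\|_2^2)$. A second use of Lemma \ref{lem:large}, to pass from $\bar u$ to $u$, gives \eqref{eq:reg}.
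\end{proof}

\subsection{The work of the multiplier}
The term $\lambda u_t$ in \eqref{eq:energy} has zero mean, but it transfers energy between distant parts of $\Omega$. We need to control this transfer.

\begin{lem}\label{lem:work}
In case \emph{(M)}, let $\delta\leq C\e^2$. Then $\|\lambda\|_2\leq C$ and
\[
	\lambda u_t=\partial_tr_1+\dv r_2+r_3 ,
\]
where $r_1,r_2\to0$ and $r_3$ is bounded in $L^1(K\times(0,T))$ for every compact $K\subset\Omega$.
\end{lem}
\begin{proof}
Let $y:=\e^{-1}\langle F'(\bar u)\rangle$. Then $\|y\|_\infty\leq C\e^{-1/2}$, $\|y'\|_2\leq C\e^{-3/2}$ and
\[
	|\lambda-y|\leq C\int_{\{|u|\geq M\}}e(u)\,dx+C\e^{1/2}D_\e^{1/2}.
\]
The first term on the right is bounded, and its time integral is at most $C\e$. Hence $\|\lambda-y\|_2\leq C\e^{1/2}$. Now \eqref{eq:mult} gives $\|y\|_2^2\leq C\|y\|_2+C$, so $\|\lambda\|_2\leq C$. By \eqref{eq:reg} it follows that $\|\nabla u-\nabla U\|_2\leq C$.

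Let $\tilde\lambda$ be a forward mollification of $y$ at scale $\e^2$, and let $\beta:=\e^2\tilde\lambda'$. The preceding bounds, applied on a slightly longer interval, give
\begin{gather*}
	\|\tilde\lambda\|_2\leq C,\qquad \|\lambda-\tilde\lambda\|_2+\|\beta\|_2\leq C\e^{1/2},\\
	\|\tilde\lambda\|_\infty+\|\beta\|_\infty\leq C\e^{-1/2},\qquad\|\beta'\|_2\leq C\e^{-3/2}.
\end{gather*}
Call a term \emph{admissible} if it has the form stated in the lemma. Take $a\in C_c^\infty(\R)$ equal to $1/F''(\pm1)$ near $\pm1$, and set $q:=aF'$. Then $|q|+|1-q'|+|a'|+|a''|\leq C\sqrt F$. With these functions evaluated at $u$,
\[
	\lambda u_t=(\lambda-\tilde\lambda)u_t+\tilde\lambda(1-q')u_t+\partial_t(\tilde\lambda q)-\tilde\lambda'q .
\]
The first two terms are bounded in $L^1$, and $\|\tilde\lambda q\|_1\leq C\e^{1/2}$. For the last term, \eqref{eq:main} gives $\tilde\lambda'q=\beta a\,(\Delta u-\delta u_{tt}-gu_t+\lambda/\e)$, that is,
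\begin{align*}
	\tilde\lambda'q={}&\dv(\beta a\nabla u)+\partial_t\big(\tfrac12\e\tilde\lambda^2a-\delta\beta au_t\big)-\beta a'|\nabla u|^2\\
	&+\delta\beta'au_t+\delta\beta a'u_t^2-\beta agu_t+\e^{-1}\beta a(\lambda-\tilde\lambda)-\tfrac12\e\tilde\lambda^2a'u_t .
\end{align*}
Each term of the second line is bounded in $L^1$, by the bounds above, \eqref{eq:basic} and $\delta\leq C\e^2$. The function under $\partial_t$ is $O(\e)$ in $L^1$. Also
\[
	\|\beta a\nabla u\|_1\leq C_b\,\e^{1/2}+C\Big(\iint_{\{|u|>1-b\}}e(u)\Big)^{1/2},
\]
so $\|\beta a\nabla u\|_1\to0$ by Lemma \ref{lem:wells}.

It remains to treat $\beta a'|\nabla u|^2$. Replacing $\nabla u$ by $\nabla U$ changes it in $L^1$ by at most $C\|\beta\|_2\,\e^{-1/2}\|\nabla u-\nabla U\|_2\leq C$. With $P:=\e\nabla U$,
\[
	\beta a'|\nabla U|^2=\partial_t\big(\tilde\lambda a'|P|^2\big)-\tilde\lambda\big(a''u_t|P|^2+2a'P\cdot P_t\big).
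\]
Here $P$ is locally bounded, $\|P\|_{L^2(\Omega)}\leq C\e^{1/2}$ and $\|P_t\|_{L^2(\Omega)}\leq C\e^{-1/2}D_\e^{1/2}$. So this term is admissible too.
\end{proof}

\section{Integrality of almost stationary interfaces}\label{sec:integral}
\subsection{Three lemmas from real analysis}
The first lemma supplies the test fields. Its proof combines Perron's method with the contact set argument of Alexandrov, Bakelman and Pucci.

\begin{lem}\label{lem:convex}
Let $K\subset\R^N$ be compact, with $|K|<|B_\varrho|$. Then there is $\Psi\in C^\infty(\R^N)$ such that
\[
	|D\Psi|\leq\varrho\ \text{ and }\ 0\leq D^2\Psi\leq I\ \text{ in }\R^N,\qquad \operatorname{tr}D^2\Psi\geq1\ \text{ on }K .
\]
\end{lem}
\begin{proof}
Let $K'$ be a nonempty compact neighborhood of $K$ with $|K'|<|B_\varrho|$. Call $w$ \emph{semiconcave} if $w-|x|^2/2$ is concave. Let $\mathcal W$ be the family of semiconcave $w:\R^N\to\R$ such that
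\begin{equation}\label{eq:perron}
	w(x)-q\cdot x\geq\min\Big\{0,\ \min_{y\in K'}\big(w(y)-q\cdot y\big)\Big\}\qquad\text{for all }x\in\R^N,\ |q|\leq\varrho .
\end{equation}
This family contains $(|x|^2+\varrho^2)/2$.

We first bound $w\in\mathcal W$ from below. Suppose that $w(y)-q\cdot y$ and $w(y)-q'\cdot y$ have global minima at $x$ and $x'$, respectively. By semiconcavity,
\[
	w(x)+q\cdot(y-x)\leq w(y)\leq w(x')+q'\cdot(y-x')+\tfrac12|y-x'|^2\qquad\text{for all }y.
\]
Take $y=x'+q-q'$, and add the inequality obtained by exchanging the two points. This gives $|q-q'|^2\leq(q-q')\cdot(x-x')$, so $|q-q'|\leq|x-x'|$. The slopes $q$ for which a global minimum is attained in $K'$ therefore form a set of measure at most $|K'|$. Choose $q\in B_\varrho$ outside this set. For this $q$, \eqref{eq:perron} forces $w(x)\geq q\cdot x$. Hence $w\geq-\varrho|x|$.

It follows that $\Psi_0:=\inf_{w\in\mathcal W}w$ is finite and semiconcave. It belongs to $\mathcal W$, because the right side of \eqref{eq:perron} is monotone in $w$.

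Let $\Psi_1$ be the largest convex $\varrho$-Lipschitz function below $\Psi_0$. It lies above the affine minorants of $\Psi_0$ given by \eqref{eq:perron}, so it satisfies \eqref{eq:perron}. For every $h$, the function $\frac12[\Psi_1(x+h)+\Psi_1(x-h)-|h|^2]$ is convex, $\varrho$-Lipschitz and below $\Psi_0$, hence below $\Psi_1$. So $\Psi_1$ is semiconcave, and $\Psi_1=\Psi_0$ by minimality. Thus $|D\Psi_0|\leq\varrho$ and $0\leq D^2\Psi_0\leq I$.

Finally, suppose that $\Psi_0$ is twice differentiable at an interior point $x_0$ of $K'$, with $D^2\Psi_0(x_0)<I$. The convex function $\phi:=|x|^2/2-\Psi_0$ then has positive definite Hessian at $x_0$. If $l$ is its tangent plane there, $\{\phi<l+\eta\}\subset K'$ for small $\eta>0$. The function $w:=|x|^2/2-\max\{\phi,l+\eta\}$ is semiconcave, lies below $\Psi_0$, and equals $\Psi_0$ outside $K'$. Since \eqref{eq:perron} is automatic for $x\in K'$, we have $w\in\mathcal W$. But $w(x_0)<\Psi_0(x_0)$, a contradiction.

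So $D^2\Psi_0$ has the eigenvalue $1$ a.e.\ in the interior of $K'$. A fine mollification of $\Psi_0$ has the required properties.
\end{proof}

The second lemma is a form of Allard's strong constancy lemma \cite{All86}; see also \cite{DDG}. We include the short proof.

\begin{lem}\label{lem:const}
Let $J\subset\R^n$ be an open cube. Let $f_j$ be bounded in $L^1(J)$ and converge in distributions to a constant $c_0$. Suppose that $Df_j=b_j+\Dv R_j$, with $b_j,R_j\to0$ in $L^1(J)$. Then $f_j\to c_0$ locally in measure.
\end{lem}
\begin{proof}
For $\varphi\in C_c^\infty(J)$ we have $D(\varphi f_j)=\tilde b_j+\Dv(\varphi R_j)$, where $\tilde b_j$ is bounded in $L^1$ and tends to $c_0D\varphi$ in distributions. If $\mathcal K$ is the gradient of the fundamental solution of the Laplacian, then $\varphi f_j=\mathcal K*\tilde b_j+\mathcal K*\Dv(\varphi R_j)$. The first term is precompact in $L^1_{\rm loc}$, because $\mathcal K\in L^1_{\rm loc}$, so it converges to $c_0\varphi$. The second tends to $0$ in measure, by the Calder\'on--Zygmund weak $(1,1)$ inequality.
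\end{proof}

The third lemma is a standard blow-up argument.

\begin{lem}\label{lem:tangent}
Let $\varpi$ be an $(N-1)$-rectifiable Radon measure on an open subset of $\R^N$. Let $Z$ be an $\R^N$-valued Radon measure whose divergence is a Radon measure. Then the density $dZ/d\varpi$ of the absolutely continuous part of $Z$ is tangent to $\varpi$ at $\varpi$-a.e.\ point.
\end{lem}
\begin{proof}
By the Besicovitch differentiation theorem, the following holds at $\varpi$-a.e.\ $x$. The $(N-1)$-dimensional blow-ups of $Z$ converge to a positive multiple of $\frac{dZ}{d\varpi}(x)\,\Hm^{N-1}\llcorner T_x\varpi$, and $|\dv Z|(B_\rho(x))=O(\rho^{N-1})$. The limit is therefore divergence free, which is the assertion.
\end{proof}

\subsection{Almost stationary sequences}
Let $O\subset\R^n\times\R$ be open, with points $z=(x,s)$. The operators $\nabla$ and $\Delta$ act on $x$, while $D$ and $\Dv$ act on $z$. For a sequence of continuous functions $U=U^\e$ on $O$, with $\e\to0$, write $e=e(U)$, $\xi=\xi(U)$ and
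\[
	\bS:=\begin{pmatrix}S(U)&0\\0&e\end{pmatrix}=e\,I_{n+1}-\e(\nabla U,0)\otimes(\nabla U,0).
\]
We consider two conditions.
\begin{itemize}
\item[(S1)] $|U|+\e^2|\Delta U|\leq C$ and $\int_Oe\leq C$, and $r:=\e^2\Delta U-F'(U)$ satisfies $\e^{-1}\int_Or^2\to0$.
\item[(S2)] $\Dv\bS=h+\Dv R$ in $O$, with $h$ bounded in $L^1(O)$ and $R\to0$ in $L^1(O)$.
\end{itemize}
No derivative of $U$ with respect to $s$ is involved.

Under (S1), interior estimates give, on compact subsets and for small $\e$,
\begin{equation}\label{eq:holder}
	\e|\nabla U|\leq C,\qquad\e|\nabla U(x,s)-\nabla U(x',s)|\leq C\big(|x-x'|/\e\big)^{1/2}.
\end{equation}
In particular, if $|U(z)|\leq1-b$ and $\mathbf e_i$ is a spatial coordinate vector, then
\begin{equation}\label{eq:segment}
	\int_{-\e}^{\e}e(z+l\mathbf e_i)\,dl\geq c_b>0 .
\end{equation}

The second part of the next lemma follows the argument of Chen \cite{Chen}. It uses Modica's inequality \cite{Mod}: every bounded entire solution of $\Delta W=F'(W)$ satisfies $\frac12|\nabla W|^2\leq F(W)$.

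\begin{lem}\label{lem:modica}
Assume \emph{(S1)}. For $\varphi\in C_c^1(O)$ and small $b>0$,
\begin{equation}\label{eq:wellsU}
	\limsup\int_{\{|U|>1-b\}}\varphi^2e\leq Cb\,\limsup\int\varphi^2e ,
\end{equation}
where $C$ depends only on $F$. Moreover $\xi_+\to0$ in $L^1_{\rm loc}(O)$.
\end{lem}
\begin{proof}
An integration by parts in $x$ gives
\[
	\int\varphi^2\Big(\e\ell_b'(U)|\nabla U|^2+\frac{F'(U)\ell_b(U)}\e\Big)=-\int\ell_b(U)\Big(\frac{\varphi^2r}\e+\e\nabla U\cdot\nabla\varphi^2\Big).
\]
The right side tends to $0$, since $|\ell_b(U)|\leq C\sqrt{F(U)}$. So \eqref{eq:wellsU} follows from \eqref{eq:lb}.

Let $\eta>0$. By $C^1_{\rm loc}$ compactness at scale $\e$ and Modica's inequality, there is $L$ such that $\xi(x,s)\leq\eta/\e$ whenever $\int_{B_{L\e}(x)}r(\cdot,s)^2\leq\e^n/L$. Fix a compact $K\subset O$. By Fubini's theorem and (S1), this condition fails on a subset of $K$ of measure $o(\e)$, and there $\xi\leq C/\e$. Also $|\{|U|\leq1-b\}|\leq C_b\e$. Hence $\limsup\int_K\xi_+\leq C_b\eta+Cb$. Let $\eta\to0$ and then $b\to0$.
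\end{proof}

\begin{prop}\label{prop:integral}
Assume \emph{(S1)} and \emph{(S2)}, and let $e\,dz\wto \cF\m$ in $O$. Then $\m$ is $n$-integral, and its normal is orthogonal to the $s$-axis $\m$-a.e.
\end{prop}
\begin{proof}
Along a subsequence, $|h|\,dz\wto\omega$ and $\e(\nabla U,0)\otimes(\nabla U,0)\,dz\wto \cF Q\m$. The matrix $Q\geq0$ has zero last row. Since $\e|\nabla U|^2=e+\xi$, Lemma \ref{lem:modica} gives $\operatorname{tr}Q\leq1$.

\emph{Step 1: positive density.}
Take concentric balls $B_\rho\subset B_{3\rho}\Subset O$ with $\m(B_\rho)>0$. Let $\Sigma_\e:=\overline B_\rho\cap\{|U|\leq1-b\}$, and for $1\leq i\leq n$ let $\pi_i:\R^{n+1}\to\R^n$ delete the coordinate $x_i$. By \eqref{eq:segment} and Fubini's theorem, $|\pi_i\Sigma_\e|\leq C_b\m(B_{3\rho})$ for small $\e$. Apply Lemma \ref{lem:convex} to $\pi_i\Sigma_\e$ to get $\Psi_i$, and put $\Psi:=\sum_i\Psi_i\circ\pi_i$. Then
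\[
	0\leq D^2\Psi\leq nI,\qquad|D\Psi|\leq C_b\m(B_{3\rho})^{1/n},\qquad\operatorname{tr}D^2\Psi_i\geq1\ \text{ on }\pi_i\Sigma_\e .
\]
Write $\bS=\mathbf A-\xi I$, where $\mathbf A:=\e|\nabla U|^2I-\e(\nabla U,0)\otimes(\nabla U,0)\geq0$. For $w\perp\mathbf e_i$ we have $\mathbf Aw\cdot w\geq\e(\partial_iU)^2|w|^2$. Summing over $i$ gives $\mathbf A:D^2\Psi\geq\e|\nabla U|^2$ on $\Sigma_\e$. Since $e\leq\e|\nabla U|^2+\xi_-$, we obtain
\[
	\bS:D^2\Psi\geq e\,\one_{\Sigma_\e}-C\xi_+\qquad\text{in }O .
\]
Test (S2) with $\varphi D\Psi$, where $\varphi$ is a cutoff between $B_\rho$ and $B_{2\rho}$. These fields depend on $\e$, but they are uniformly Lipschitz, so the term with $R$ tends to $0$. Using Lemma \ref{lem:modica}, we get
\begin{equation}\label{eq:density}
	\m(B_\rho)\leq Cb\,\m(B_{3\rho})+C_b\Big(\frac{\m(B_{3\rho})}{\rho^n}\Big)^{1/n}\big(\m(B_{3\rho})+\rho\,\omega(B_{3\rho})\big).
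\end{equation}
For $\m$-a.e.\ center, the ratios $\omega(B_\rho)/\m(B_\rho)$ and $\rho^{n+1}/\m(B_\rho)$ stay bounded as $\rho\to0$. The second fact gives a sequence $\rho\to0$ along which $\m(B_{3\rho})\leq4^{n+1}\m(B_\rho)$. Fix $b$ so small that the first term on the right of \eqref{eq:density} is absorbed along this sequence. It follows that $\limsup_{\rho\to0}\rho^{-n}\m(B_\rho)>0$ at $\m$-a.e.\ point. In particular, $\m$ is concentrated on a Lebesgue null set.

\emph{Step 2: rectifiability.}
By (S2), $\Dv((I-Q)\m)$ is a Radon measure. We claim that $I-Q$ is singular $\m$-a.e. This is a special case of a theorem of De Philippis and Rindler \cite{DPR}, and it also follows from Lemma \ref{lem:convex}. Indeed, let $K$ be a compact Lebesgue null set on which $I-Q\geq\alpha I$, with $\alpha>0$, and let $\varphi\geq0$ be a cutoff equal to $1$ on $K$. For every $\varrho>0$, the lemma in $\R^{n+1}$ gives
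\[
	\alpha\,\m(K)\leq\int\varphi\,(I-Q):D^2\Psi\,d\m\leq C_\varphi\,\varrho .
\]
So $\m(K)=0$, and the claim follows.

Since $Q\geq0$ and $\operatorname{tr}Q\leq1$, we conclude that $Q=\nu\otimes\nu$ for a unit vector $\nu$ orthogonal to the $s$-axis. Then $\xi\wto0$, and so $\xi\to0$ in $L^1_{\rm loc}$ by Lemma \ref{lem:modica}. The varifold with weight $\m$ and planes $\nu^\perp$ has locally bounded first variation and positive upper density a.e. By Allard's rectifiability theorem \cite[5.5(1)]{All72}, $\m$ is $n$-rectifiable with normal $\nu$.

\emph{Step 3: blow-up.}
At $\m$-a.e.\ $z_0$, the measure $\m$ has the tangent plane $\nu(z_0)^\perp$ with some multiplicity $\theta>0$, the point $z_0$ is a Lebesgue point of $Q$, and $\omega(B_\rho(z_0))=O(\rho^n)$. Fix such a point, and rotate $x$ so that $\nu(z_0)=\mathbf e_n$. We must show that $\theta$ is an integer.

The functions $U(z_0+\rho z)$, with parameter $\e/\rho$, again satisfy (S1) and (S2), and the $L^1$ norm of $h$ scales by the factor $\rho^{1-n}$. A diagonal argument gives a new sequence on $(-2,2)^{n+1}$, still denoted by $U$, that satisfies (S1), (S2) and
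\[
	h\to0\ \text{ in }L^1,\qquad e\,dz\wto \cF\theta\,\Hm^n\llcorner\{x_n=0\},\qquad \e|\nabla'U|^2\to0\ \text{ in }L^1_{\rm loc}.
\]
Here $\nabla':=(\partial_1,\dots,\partial_{n-1})$. By Step 2, $\xi\to0$ in $L^1_{\rm loc}$ for this sequence too.

Let $y=(x_1,\dots,x_{n-1},s)\in J:=(-1,1)^n$. Choose a cutoff $\eta\in C_c^\infty(-\frac32,\frac32)$ equal to $1$ on $[-1,1]$, and set $f(y):=\int\eta(x_n)\,e\,dx_n$. Test (S2) with $\eta(x_n)Y(y)$, where $Y\perp\mathbf e_n$. Every entry of $\e\nabla U\otimes\nabla U$ that occurs contains a component of $\nabla'U$, and so tends to $0$ in $L^1$. Thus Lemma \ref{lem:const} applies, and $f\to \cF\theta$ locally in measure in $J$.

\emph{Step 4: counting the layers.}
Fix a small $b$. By Step 3, \eqref{eq:wellsU} and Chebyshev's inequality, there are points $y_\e\in(-\frac12,\frac12)^n$ such that $f(y_\e)\to \cF\theta$ and, on the line $y=y_\e$,
\[
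	\int_{-1}^1\big(|\xi|+\e|\nabla'U|^2\big)+\int_{\frac12<|x_n|<\frac32}e\to0,\qquad\int_{-1}^1e\,\one_{\{|U|>1-b\}}\leq C\theta b .
\]
Let $w$ be the restriction of $U$ to this line. Then $\int_{-1}^1|\frac\e2w'^2-F(w)/\e|\to0$.

For small $\e$ we have $|w(\pm1)|>1-b$, by \eqref{eq:segment}. Also $w'\neq0$ at every point of $[-1,1]$ where $|w|\leq1-b$. Otherwise \eqref{eq:holder} would give $F(w)/\e-\frac\e2w'^2\geq c_b/\e$ on an interval of length $c_b\e$. Hence $[-1,1]\cap\{|w|\leq1-b\}$ consists of a finite number $N_\e$ of intervals, each mapped monotonically by $w$ onto $[b-1,1-b]$.

On the line, $e-\sqrt{2F(w)}\,|w'|\to0$ in $L^1(-1,1)$. Therefore
\[
	\Big|\cF\theta-N_\e\int_{b-1}^{1-b}\sqrt{2F}\,\Big|\leq C\theta b+o(1).
\]
Letting $\e\to0$ and then $b\to0$ shows that $\theta$ is an integer.
\end{proof}

\section{The limit flow}\label{sec:flow}
\subsection{The balance of forces}\label{sec:forces}
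In this subsection we assume only (A). Let $\hat g:=\min\{g,\max_{[-M,M]}g\}$. Along a subsequence, the monotone functions $E_\e/\cF$ converge pointwise to a function $E$, and, as measures on $\Omega\times(0,\infty)$,
\[
	e(u)\wto \cF\mu,\qquad\e\nabla u\otimes\nabla u\wto \cF Q\mu,\qquad p\wto \cF v\mu,\qquad\hat g(u)p\wto \cF w\mu .
\]
The last two limits have this form, with $v,w\in L^2(\mu)$, because $\iint|p\cdot X|\leq C(\iint\e(\nabla u\cdot X)^2)^{1/2}$ with $C$ independent of $T$. The same inequality gives
\begin{equation}\label{eq:normal}
	\Big|\int v\cdot X\,d\mu\Big|^2\leq C\int QX\cdot X\,d\mu\qquad\text{for all }X\in L^2(\mu).
\end{equation}
The spatial $L^1$ norms of these four sequences are bounded in $L^2(0,T)$. So $\mu=\mu_t\,dt$, and test functions may be cut off sharply in time. For a.e.\ $t$ we have $\mu_t(\Omega)\leq E(t)$, and $|\nabla\chi(t)|\leq\mu_t$ because $|\nabla\Phi(u)|\leq e(u)$. By Lemmas \ref{lem:reg} and \ref{lem:modica}, applied with $s=t$,
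\begin{equation}\label{eq:Q}
	Q\geq0,\qquad\operatorname{tr}Q\leq1 .
\end{equation}

We now pass to the limit in \eqref{eq:momentum}. By Lemma \ref{lem:large} we may replace $g$ by $\hat g$. By Lemma \ref{lem:wells}, $\lambda(u-\psi(u))\to0$ in $L^1$. Let $\lambda_1\wto \cF\Lambda/2$ in $L^2(0,T)$. For a smooth test field $X$, apply \eqref{eq:mult} to $y=\int_\Omega\psi(u)\dv X$, which converges uniformly and is bounded in $H^1(0,T)$. We obtain
\begin{equation}\label{eq:forces}
	\dv\big((I-Q)\mu_t\big)=w\mu_t+\Lambda(t)\nabla\chi(t)\qquad\text{for a.e.\ }t .
\end{equation}
In case (L) we take $\Lambda=0$. In case (M), $\nabla\chi(t)\neq0$, so \eqref{eq:forces} determines $\Lambda$ independently of $T$.

\subsection{Integrality}
From here to the end of the section, the hypotheses of Theorem \ref{thm:main} are in force.

\begin{lem}\label{lem:windows}
Along a subsequence, for a.e.\ $t$, $\mu^\e_t\wto\mu_t$ and $\mu_t$ is $(n-1)$-integral. If $\nu$ is its normal, then $Q=\nu\otimes\nu$ and $v$ is parallel to $\nu$. Moreover $\xi(u)\to0$ in $L^1_{\rm loc}$, and $\partial_t\mu+\dv(v\mu)$ is a Radon measure.
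\end{lem}
\begin{proof}
Write $\lambda\nabla u=\lambda\nabla\psi(u)+\nabla(\lambda(u-\psi(u)))$. By Lemmas \ref{lem:large}, \ref{lem:reg} and \ref{lem:work}, the laws \eqref{eq:energy}--\eqref{eq:momentum} take the form
\begin{equation}\label{eq:lawsU}
	\dv S(U)=h+\dv R+\delta\,\partial_tp,\qquad\partial_te(U)=h_0+\partial_tR_0-\dv(p+R_1).
\end{equation}
Here $h,h_0,p$ are bounded and $R,R_0,R_1\to0$ in $L^1(K\times(0,T))$, for every compact $K\subset\Omega$ and every $T$.

The second equation shows that $\partial_t\mu+\dv(v\mu)$ is a Radon measure. It also shows that $\int\varphi\,(e(U)-R_0)\,dx$ is bounded in $BV(0,T)$ for $\varphi\in C_c^1(\Omega)$. Hence
\begin{equation}\label{eq:strong}
	\int\varphi\,e(U)\,dx-\cF\int\varphi\,d\mu_t\to0\qquad\text{in }L^1(0,T).
\end{equation}
Since $k+e(u)-e(U)\to0$ in $L^1$, we get $\mu_t^\e\wto\mu_t$ for a.e.\ $t$ along a subsequence.

Fix a ball $B\Subset\Omega$. For $t>0$, consider $U^t(x,s):=U(x,t+\sqrt\delta\,s)$ on $O=B\times(0,1)$. In these variables \eqref{eq:lawsU} reads
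\[
	\dv S=h+\dv R+\partial_s(\sqrt\delta\,p),\qquad\partial_se=\sqrt\delta\,h_0+\partial_sR_0-\dv\big(\sqrt\delta\,(p+R_1)\big).
\]
The two left sides together form $\Dv\bS$. For any function $a\geq0$ of time,
\[
	\int_0^T\!\!\int_0^1a(t+\sqrt\delta\,s)\,ds\,dt\leq\int_0^{T+\sqrt\delta}a\,dt .
\]
Apply this to the $L^1(B)$ norms of $R$, $R_0$, $R_1$, $\sqrt\delta\,p$ and $r^2/\e$, and to the absolute value of \eqref{eq:strong} for a countable dense set of $\varphi$. Along a subsequence, all their window averages tend to $0$ for a.e.\ $t$. By Fatou's lemma, for a.e.\ $t$ there is a further subsequence, depending on $t$, along which $h$ and $h_0$ are bounded in $L^1(O)$.

For such $t$, the sequence $U^t$ satisfies (S1) and (S2), with $\m=\mu_t\otimes ds$. By Proposition \ref{prop:integral}, $\mu_t\otimes ds$ has a.e.\ a tangent plane of integer multiplicity that contains the $s$-direction. So $\mu_t$ has a.e.\ an $(n-1)$-dimensional tangent plane of integer multiplicity, and it is integral by \cite[Theorem 11.8]{Simon}.

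Lemma \ref{lem:tangent}, applied to the rows of \eqref{eq:forces}, gives $(I-Q)\nu=0$. With \eqref{eq:Q} this yields $Q=\nu\otimes\nu$. Hence $\xi(u)\wto0$, and $\xi(u)\to0$ in $L^1_{\rm loc}$ by Lemmas \ref{lem:reg} and \ref{lem:modica}. Finally, \eqref{eq:normal} shows that $v$ is parallel to $\nu$.
\end{proof}

\subsection{The mobility}
It remains to compare the friction force $w$ with the velocity $v$. The idea is that the orientation of a layer can change only on a set of measure $o(\e)$.

\begin{lem}\label{lem:mobility}
Let $\partial$ be any of $\partial_t,\partial_1,\dots,\partial_n$. Then $\e(\hat g(u)-\gamma)\,\partial u\,\nabla u\to0$ in distributions. In particular,
\[
	w=\gamma v,\qquad \e\hat g(u)|\nabla u|^2\wto\gamma \cF\mu .
\]
\end{lem}
\begin{proof}
By the definition of $\gamma$, $\int_{-1}^1(\hat g-\gamma)\sqrt{2F}=0$. Given $b$, choose $a\in C_c((-1,1))$ with $\int a\sqrt{2F}=0$, $|a|\leq C$, and $|\hat g-\gamma-a|\leq b$ on $[b-1,1-b]$. We have $\e\|\partial u\|_2^2\leq C$. So, by Lemma \ref{lem:wells}, replacing $\hat g-\gamma$ by $a$ causes an $L^1$ error of at most $C\sqrt b$ in the limit. It is therefore enough to prove that $\e a(u)\,\partial u\,\nabla u\to0$ in distributions for fixed $a$.

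The primitive $G(s):=\int_{-1}^sa\sqrt{2F}$ has compact support in $(-1,1)$, which contains the support of $a$. Choose $\eta>0$ with $\sqrt{2F}\geq2\eta$ on $\spt G$. Choose $\beta\in C^1(\R;[-1,1])$ with $\beta(s)=\sgn s$ for $|s|\geq\eta$. Let $X$ be a test field with compact support $K$. Given $\alpha>0$, choose a $C^1$ field $\zeta$ with $|\zeta|\leq1$ and $\int_K|\zeta-\nu|^2\,d\mu\leq\alpha^2$. Set
\[
	P:=\e\nabla U,\qquad A:=\sqrt{2F(u)},\qquad d:=\big||P|-A\big|+|P-(P\cdot\zeta)\zeta| .
\]
Lemmas \ref{lem:reg} and \ref{lem:windows}, together with \eqref{eq:U} and the interior $H^2$ estimate, give
\begin{equation}\label{eq:d}
	\limsup\frac1\e\int_Kd^2\leq C\alpha^2,\qquad\e\int_K\big(|\partial u|^2+|\partial P|^2\big)\leq C .
\end{equation}

The set $K_\e:=K\cap\{u\in\spt G\}$ has measure at most $C\e$. We claim that
\[
	|P-A\,\beta(P\cdot\zeta)\,\zeta|+|\beta'(P\cdot\zeta)|\leq Cd\qquad\text{on }K_\e .
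\]
Indeed, $\big||P\cdot\zeta|-A\big|\leq d$. If $d<\eta$, then $|P\cdot\zeta|>\eta$, so the first term is at most $2d$ and the second vanishes. If $d\geq\eta$, we use that the left side is bounded.

By \eqref{eq:reg} we may replace $\e\nabla u$ by $P$. Hence
\[
	\int\e a(u)\,\partial u\,\nabla u\cdot X=\int\partial\big(G(u)\big)\,\beta(P\cdot\zeta)\,\zeta\cdot X+O\Big(\int_Kd\,|\partial u|\Big)+o(1).
\]
Integrate by parts. The terms in which $\partial$ falls on $\zeta$ or $X$ are bounded by $C_\zeta|K_\e|\to0$. The term in which it falls on $P$ is bounded by $C\int_Kd\,|\partial P|$. By \eqref{eq:d}, the left side is at most $C\alpha+o(1)$ in absolute value, with $C$ independent of $\alpha$. Let $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (v) follow from \eqref{eq:chi}, Section \ref{sec:forces} and Lemma \ref{lem:windows}. Inserting $Q=\nu\otimes\nu$ and $w=\gamma v$ in \eqref{eq:forces} gives \eqref{eq:weaklaw}. Since $|\nabla\chi(t)|\leq\mu_t$, we have $H\in L^2(\mu_t)$, and (ii) follows.

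For every continuous field $X$ with compact support,
\[
	\e g(u)u_t^2\geq2\hat g(u)\,p\cdot X-\e\hat g(u)|\nabla u|^2|X|^2 .
\]
Use Lemma \ref{lem:mobility}, and then let $X\to v$ in $L^2(\mu)$. For bounded continuous $\varphi\geq0$ we get
\[
	\liminf\int_{t_1}^{t_2}\!\!\int_\Omega\varphi\,\e g(u)u_t^2\geq\gamma \cF\int_{t_1}^{t_2}\!\!\int\varphi|v|^2\,d\mu .
\]
With \eqref{eq:diss}, this gives the energy inequality in (iii).

In case (L), \eqref{eq:energy} shows that $t\mapsto\int\varphi\,d\mu_t^\e$ is bounded in $BV(0,T)$ for $\varphi\in C_c^1(\Omega)$. By Helly's theorem we may assume that $\mu^\e_t$ converges for every $t$, and we take $\mu_t$ to be the limit. Passing to the limit in \eqref{eq:energy}, with $\gamma v=H$, gives \eqref{eq:brakke}.

It remains to prove the transport equation in (iii); compare \cite{MR}. We have $|\nabla\chi|\leq\mu$, and $|\iint\varphi\,\partial_t\Phi(u)|^2\leq C\iint\varphi^2e(u)$. So $\chi$ is locally $BV$ in space-time, and the $n$-rectifiable measure $\varpi:=|D_{x,t}\chi|$ is absolutely continuous with respect to $\mu$. Consequently $d\mu/d\varpi>0$ at $\varpi$-a.e.\ point. Lemma \ref{lem:tangent}, applied to $Z=(v,1)\mu$, shows that $(v,1)$ is tangent to $\varpi$. This says that $\partial_t\chi+v\cdot\nabla\chi=0$.
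\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
It suffices to identify the limit of any subsequence as in Theorem \ref{thm:main}. We use Ilmanen's inclusion theorem \cite[10.7]{Ilm94}: the support of an integral Brakke flow stays in the level set flow of any compact set that contains its initial support. (See also \cite{HW}, and \cite{Lah} for the equivalence of \eqref{eq:brakke} with the differential form of Brakke's inequality.) It gives $\spt\mu_t\subset\{\phi(t)=0\}$. By (i) and (iii), $\chi$ is then constant on each connected component of $\{\phi\neq0\}\subset\Omega\times[0,\infty)$.

Every such component $O$ meets $\{t=0\}$. Suppose not, and say $\phi>0$ in $O$. For large $T$ and small $\alpha>0$, the function $\phi-\alpha/(T-t)$ has a positive maximum over $\overline O\cap\{t<T\}$. It is attained in $O$, hence at a positive time, and this contradicts the subsolution property. The case $\phi<0$ is symmetric. So $2\chi-1=\sgn\phi$ on $\{\phi\neq0\}$.
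\end{proof}

\section{Dynamics of smooth interfaces}\label{sec:smooth}
We prove Theorem \ref{thm:smooth} by the relative entropy method of Fischer, Laux and Simon \cite{FLS}. Versions for varifolds and for a volume constraint are in \cite{HL} and \cite{Laux,KL}. Two points differ here. The weight $g(u)$ is handled before the limit $\e\to0$, and the inertia and the multiplier after it, through \eqref{eq:forces}. From Section \ref{sec:flow} we use only Section \ref{sec:forces}.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
It suffices to identify the limit along any subsequence as in Section \ref{sec:forces}.

\emph{Step 1: test fields.}
Let $d$ be the signed distance to $\Gamma_t$, positive in $A_t$. On $\Gamma_t$ we have $V=-d_t$ and $\kappa=-\Delta d$. Write \eqref{eq:law} as $\gamma V=\kappa-\Lambda^*(t)$, and set
\[
	\zeta:=\eta(d)\nabla d,\qquad\vartheta:=\theta(d),\qquad X:=-(1-d\,\Delta d)\,d_t\,\zeta,\qquad q:=\dv\zeta+\Lambda^*-\vartheta .
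\]
Here $\eta$ is smooth, $\eta(s)=1-s^2$ near $0$, and $0\leq\eta(s)<1$ for $s\neq0$. The function $\theta$ is smooth, odd and nondecreasing, with $\theta(s)=s$ near $0$. Both $\eta$ and $\theta'$ are supported so close to $0$ that all these fields are smooth, and $\zeta$ has compact support in $\Omega$. Note that $\vartheta^2\leq C(1-|\zeta|)$.

On $\Gamma_t$ we have $X=V\nabla d$, $\dv X=0$ and $\gamma X\cdot\zeta+q=0$. Near $\Gamma_t$ we have $d_t+X\cdot\nabla d=\beta d$ for a smooth function $\beta$. Use this identity and its gradient, and write $\dot\zeta:=\zeta_t+(X\cdot\nabla)\zeta$. We obtain
\begin{equation}\label{eq:calib}
\begin{gathered}
	|\dv X|+|\gamma X\cdot\zeta+q|+|\vartheta_t+\dv(\vartheta X)|\leq C|\vartheta|,\\
	|\dot\zeta+(\nabla X)^T\zeta-\beta\zeta|\leq C|\vartheta|,\qquad|\zeta\cdot\dot\zeta|\leq C\vartheta^2 ,
\end{gathered}
\end{equation}
where $((\nabla X)^T\zeta)_i=\zeta\cdot\partial_iX$.

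Let $\chi^*:=\one_{A_t}$ and $\nabla\chi=\n|\nabla\chi|$. Define
\[
	\mathcal E(t):=E(t)-\int\zeta\cdot\nabla\chi,\qquad\mathcal F(t):=\int_\Omega(\chi^*-\chi)\vartheta=\int_\Omega|\chi^*-\chi||\vartheta| .
\]
Both are nonnegative and vanish at $t=0$. For a.e.\ $t$,
\begin{equation}\label{eq:coerc}
	\mathcal E(t)\geq(\mu_t-|\nabla\chi|)(\Omega)+\int(1-\n\cdot\zeta)\,d|\nabla\chi| .
\end{equation}
Either $\Lambda^*=0$ or $\int\chi$ is constant, and $\vartheta=0$ on $\Gamma_t$. Integrations by parts therefore give
\begin{equation}\label{eq:EF}
\begin{aligned}
	(\mathcal E+\mathcal F)(t)={}&E(t)-E(0)+\mathcal T-\int_0^t\!\!\int\big(\zeta_t+(\dv\zeta+\Lambda^*)X\big)\cdot\nabla\chi\\
	&+\int_{\Omega_t}(\chi^*-\chi)\big(\vartheta_t+\dv(\vartheta X)\big),
\end{aligned}
\end{equation}
where
\[
	\mathcal T:=\int_\Omega\chi q\,\Big|_0^t-\int_{\Omega_t}\chi q_t+\int_0^t\!\!\int qX\cdot\nabla\chi .
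\]
By \eqref{eq:calib}, the last term of \eqref{eq:EF} is at most $C\int_0^t\mathcal F$.

\emph{Step 2: the dissipation.}
Put $a:=\Phi'(u)$ and $\dot u:=u_t+X\cdot\nabla u$. By \eqref{eq:chi}, $\int_{-1}^ug\Phi'\to\gamma \cF\chi$ in $C([0,T];L^1)$. Hence
\[
	\cF\mathcal T=\lim\frac1\gamma\int_{\Omega_t}q\,\hat g(u)\,a\,\dot u .
\]
Since $\e u_t^2=\e\dot u^2-\e\dot u\,X\cdot\nabla u+p\cdot X$, completing the square in $\dot u$ gives
\[
	-\e g(u)u_t^2+\frac1\gamma\,q\,\hat g(u)\,a\,\dot u\leq-\hat g(u)\,p\cdot X+\frac{\hat g(u)}{4\e}\Big(\e X\cdot\nabla u+\frac{qa}\gamma\Big)^2 .
\]
By \eqref{eq:calib} and $a^2\leq2F(u)$, the last term is at most
\[
	\frac C\e\big(|\e\nabla u-a\zeta|^2+(1-|\zeta|^2)a^2\big)\leq C\big(e(u)-\zeta\cdot\nabla\Phi(u)\big).
\]
Integrate, pass to the limit, and use \eqref{eq:diss} and \eqref{eq:forces}. The result is
\begin{equation}\label{eq:step2}
	E(t)-E(0)+\mathcal T\leq\int_0^t\Big[C\mathcal E+\int(I-Q):\nabla X\,d\mu_{t'}+\Lambda\int X\cdot\nabla\chi\Big]dt' .
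\end{equation}

\emph{Step 3: the remaining terms.}
In case (L), $\Lambda=\Lambda^*=0$. In case (M), $\int\chi^*\dv X=-\int_{\Gamma_t}V=0$, so
\[
	\Big|\int X\cdot\nabla\chi\Big|=\Big|\int_\Omega(\chi-\chi^*)\dv X\Big|\leq C\mathcal F .
\]

Apply Lemma \ref{lem:tangent} to the rows of \eqref{eq:forces}, with $\varpi=|\nabla\chi(t)|\leq\mu_t$. Together with \eqref{eq:Q}, it gives $Q=\n\otimes\n$ at $|\nabla\chi|$-a.e.\ point. By \eqref{eq:coerc},
\[
	\int(I-Q):\nabla X\,d\mu_t\leq\int\big(\dv X-\n\cdot(\n\cdot\nabla)X\big)\,d|\nabla\chi|+C\mathcal E .
\]
The field $X\dv\zeta+(\zeta\cdot\nabla)X-\zeta\dv X-(X\cdot\nabla)\zeta$ is divergence free and compactly supported, so its integral against $\nabla\chi$ vanishes. With $Y:=\n-\zeta$, this gives
\begin{multline*}
	\int\big[\dv X-\n\cdot(\n\cdot\nabla)X-\n\cdot(\zeta_t+X\dv\zeta)\big]\,d|\nabla\chi|\\
	=\int\big[(1-\n\cdot\zeta)\dv X-Y\cdot(Y\cdot\nabla)X-Y\cdot\big(\dot\zeta+(\nabla X)^T\zeta\big)-\zeta\cdot\dot\zeta\big]\,d|\nabla\chi| .
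\end{multline*}
We have $|Y|^2+|Y\cdot\zeta|+\vartheta^2\leq C(1-\n\cdot\zeta)$. So the right side is at most $C\mathcal E$, by \eqref{eq:calib} and \eqref{eq:coerc}.

Combining these bounds with \eqref{eq:EF} and \eqref{eq:step2}, we arrive at
\[
	(\mathcal E+\mathcal F)(t)\leq C\int_0^t(1+|\Lambda|)(\mathcal E+\mathcal F)\,dt',\qquad0\leq t\leq T .
\]
Gronwall's lemma gives $\mathcal E=\mathcal F=0$. Hence $\chi(t)=\one_{A_t}$ and $E(t)=\int\zeta\cdot\nabla\one_{A_t}=\Hm^{n-1}(\Gamma_t)$ for all $t\in[0,T]$.
\end{proof}

\end{document}
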